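\documentclass{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}_G^*}
\newcommand{\cT}{\mathcal{T}_G^*}
\newcommand{\cL}{\mathcal{L}_G^*}
\newcommand{\cF}{\mathcal{F}_G^*}
\newcommand{\cO}{\mathcal{O}_G^*}
\newcommand{\cE}{\widetilde{\mathcal{F}}_G^*}

\title{Coweightings for $p$-subgroup categories by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler characteristic, coweighting, Frobenius category, orbit
  category, M\"obius function}

\begin{document}

\begin{abstract}
  Jacobsen and M\o ller determined Leinster's Euler characteristic for six
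  categories whose objects are the nonidentity $p$-subgroups of a finite
  group. We give a short proof of their theorem by three elementary counts.
  The M\"obius function enters only through its defining recursion, and no
  structure theory of $p$-groups is used. The proof therefore applies to
  arbitrary families of subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

This note contains a short proof of the main theorem of Jacobsen and M\o ller
\cite{JM} on Euler characteristics, as defined by Leinster \cite{leinster},
of categories of $p$-subgroups.

Fix a finite group $G$ and a prime $p$. We consider six categories, each
having the nonidentity $p$-subgroups of $G$ as its objects. One is the poset
$\cS$ under inclusion. The others are the transporter category $\cT$, the
linking category $\cL$, the Frobenius category $\cF$, its exterior quotient
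$\cE$, and the orbit category $\cO$. With
$N_G(H,K)=\{g\in G\mid H^g\le K\}$, their morphism sets are
\begin{alignat*}{2}
  \cT(H,K) &= N_G(H,K) &\qquad
  \cL(H,K) &= O^pC_G(H)\backslash N_G(H,K) \\
  \cF(H,K) &= C_G(H)\backslash N_G(H,K) &\qquad
  \cE(H,K) &= C_G(H)\backslash N_G(H,K)/K \\
  \cO(H,K) &= N_G(H,K)/K
\end{alignat*}
and morphisms are composed by multiplying representatives. The M\"obius
function $\mu$ of finite groups is defined by $\mu(1)=1$ and
$\sum_{L\le K}\mu(L)=0$ for $K\neq 1$.

\begin{thm}[{Jacobsen--M\o ller \cite[Theorem 1.1]{JM}}]\label{thm:main}
  All six categories have Euler characteristic, and
  \begin{enumerate}
  \item $\displaystyle \chi(\cC)=\sum_{[H]}\frac{-\mu(H)}{|\cC(H)|}$ for
    $\cC=\cT,\cL,\cF$ \label{main1}
  \item $\chi(\cS)=|G|\,\chi(\cT)$ \label{main2}
  \item $\chi(\cE)=\chi(\cF)$ \label{main3}
  \item $\displaystyle \chi(\cO)=\chi(\cT)+
    \frac{p-1}{p}\sum_{[C]\ \mathrm{cyclic}}\frac{1}{|\cO(C)|}$ \label{main4}
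  \end{enumerate}
  Here $[H]$ ranges over the conjugacy classes of nonidentity $p$-subgroups
  of $G$, and $[C]$ over the cyclic ones.
\end{thm}

In \cite{JM} all four parts are derived from a theorem on homotopy orbit
categories \cite[Theorem 2.15]{JM}. (Our references to \cite{JM} are to the
version of July 2010.) Parts \eqref{main1} and \eqref{main2} follow quickly,
and the work lies in the other two. Part \eqref{main3} requires an auxiliary
$G$-category and the value $\chi(\mathcal F_K^*)=1$ for nonidentity
$p$-groups $K$. That value comes from a central subgroup of $K$, a pair of
adjoint functors, and the invariance of $\chi$ under adjunctions
\cite[Corollary 3.6, Proposition 5.1]{JM}. Part \eqref{main4} requires Hall's
evaluation of the two-variable M\"obius function of a $p$-group, the Frattini
quotient, and an inductive summation of Gaussian binomial coefficients
\cite[Lemma 3.1, Corollary 4.3, Lemma 4.4]{JM}.

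We use none of these tools. The terms of the sums in Theorem~\ref{thm:main}
are checked directly to form coweightings, and the two longer arguments are
replaced by the identities
\begin{equation}\label{eq:two}
  |\cE(H,K)|=\frac1{|K|}\sum_{x\in K}|\cF(H,C_K(x))|, \qquad
  \sum_{1<L\le K}\big(\varphi(L)-\mu(L)\big)=|K|
\end{equation}
where $\varphi(L)$ is the number of $x\in L$ with $\langle x\rangle=L$. The
first shows that each coweighting equation for $\cE$ is an average of
coweighting equations for $\cF$, so that nothing has to be computed for part
\eqref{main3}. The second exhibits a coweighting for $\cO$.

The individual ingredients are old, and the closest earlier uses are these.
\begin{itemize}
\item The triangularity argument of Lemma~\ref{lemma:we} is standard
  \cite[\S1]{leinster} \cite[\S2.4]{JM}. The count of conjugates in
  Lemma~\ref{lemma:count} is the one that Jacobsen and M\o ller use for
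  abstract Frobenius categories \cite[Theorem 7.3]{JM}.
\item Jacobsen and M\o ller also apply the orbit counting lemma to $\cE$,
  summing stabilizers where we sum fixed points \cite[(3.4)]{JM}, and they
  express $\chi(\cF)$ as an average over element centralizers
  \cite[Proposition 5.3]{JM}. Gelvin and M\o ller \cite{GM} describe
  coweightings by Euler characteristics of slice categories and prove that
  $\cF\to\cE$ is a homotopy equivalence.
\item The function $\varphi$ and the relation $\sum_{L\le K}\varphi(L)=|K|$
  are in Hall \cite{hall}. M\o ller uses the same count, which he attributes
  to Reeh, to relate the orbit category to the number of $p$-elements of $G$
  \cite[\S4]{M15} \cite[Lemma 2.1]{M19}. In \cite[Proposition 2.3]{M19} it
  serves to interpret the formula of \cite{JM}. Here it is applied inside
  each object $K$, and proves that formula.
\end{itemize}
Our contribution is the observation that the identities \eqref{eq:two}
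suffice for parts \eqref{main3} and \eqref{main4}. The proof occupies
Sections~\ref{sec:chi} and \ref{sec:cowe}. Section~\ref{sec:var} records what
it gives for other families of subgroups.

The following conventions are in force:
\begin{itemize}
\item $h^g=g^{-1}hg$, and $O^pX$ is the smallest normal subgroup of $p$-power
  index in the finite group $X$
\item $\cC(a,b)$ is a morphism set of the category $\cC$, and
  $\cC(a)=\cC(a,a)$; thus $\cT(H)=N_G(H)$ and $\cO(H)=N_G(H)/H$
\item $R$ is a fixed set of representatives for the conjugacy classes of
  nonidentity $p$-subgroups of $G$, and $\sum_{[H]}$ means $\sum_{H\in R}$
\item a function on $R$ is extended by zero to all nonidentity $p$-subgroups
\end{itemize}

\section{Weightings and Euler characteristics}
\label{sec:chi}

We recall Leinster's definition and reduce the problem to finding
coweightings.

\begin{defn}[{\cite[Definitions 1.10, 2.2]{leinster}}]\label{defn:chi}
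  Rational functions $k^\bullet$ and $k_\bullet$ on the objects of a finite
  category $\cC$ are called a weighting and a coweighting, respectively, if
  \begin{equation*}
    \sum_b|\cC(a,b)|\,k^b=1 \text{ for all $a$}, \qquad
    \sum_a k_a\,|\cC(a,b)|=1 \text{ for all $b$}.
  \end{equation*}
  If both exist, then $\cC$ has Euler characteristic
  $\chi(\cC)=\sum_ak_a=\sum_bk^b$.
\end{defn}

Both of the last two sums equal $\sum_{a,b}k_a|\cC(a,b)|k^b$, so they agree
and are independent of the choices.

\begin{lemma}\label{lemma:we}
  Each of the six categories has a weighting.
\end{lemma}
\begin{proof}
  Let $\cC$ be one of the five categories other than $\cS$. Conjugate
  subgroups are isomorphic in $\cC$, so it suffices to solve the weighting
  equations at the objects $H\in R$. If $H,K\in R$ are distinct and
  $\cC(H,K)\neq\emptyset$, then $|H|<|K|$. When $R$ is listed by increasing
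  order, the matrix $(|\cC(H,K)|)_{H,K\in R}$ is therefore triangular with
  positive diagonal, and the equations have a solution supported on $R$. For
  $\cS$, argue in the same way with the set of all objects in place of $R$.
\end{proof}

It remains to produce one coweighting for each category and add up its
values.

\section{Coweightings for the $p$-subgroup categories}
\label{sec:cowe}

In this section we verify the entries of Table~\ref{tab:cowe} and thereby
prove Theorem~\ref{thm:main}. Throughout, $K$ is a nonidentity $p$-subgroup
of $G$.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{c||l|l}
    $\cC$ & $k_H$ & range of $H$ \\ \hline
    $\cS$ & $-\mu(H)$ & all objects \\
    $\cT$, $\cL$, $\cF$ & $-\mu(H)/|\cC(H)|$ & $R$ \\
    $\cE$ & $-\mu(H)/|\cF(H)|$ & $R$ \\
    $\cO$ & $(\varphi(H)-\mu(H))/|N_G(H)|$ & $R$
  \end{tabular}
  \medskip
  \caption{Coweightings for the six categories}
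  \label{tab:cowe}
\end{table}

\subsection{The poset and the transporter, linking, and Frobenius categories}

The function $\mu$ takes the same value on isomorphic groups, and its
defining recursion reads
\begin{equation}\label{eq:mu}
  \sum_{1<L\le K}-\mu(L)=1.
\end{equation}

\begin{lemma}\label{lemma:count}
  Let $f$ be a conjugation invariant rational function on the nonidentity
  $p$-subgroups of $G$. Then
  \begin{equation*}
    \sum_{[H]}\frac{f(H)}{|\cC(H)|}\,|\cC(H,K)|=\sum_{1<L\le K}f(L),
    \qquad \cC=\cT,\cL,\cF.
  \end{equation*}
\end{lemma}
\begin{proof}
  The map $g\mapsto H^g$ takes $N_G(H,K)$ onto the set of conjugates of $H$
  contained in $K$, and its fibres are cosets $N_G(H)g$. The number of these
  conjugates is thus
  \begin{equation*}
    \frac{|N_G(H,K)|}{|N_G(H)|}=\frac{|\cC(H,K)|}{|\cC(H)|},
  \end{equation*}
  where we have divided numerator and denominator by $1$, $|O^pC_G(H)|$, or
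  $|C_G(H)|$. Multiply by $f(H)$ and sum over $H\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{main1} and \eqref{main2}]
  By \eqref{eq:mu} and Lemma~\ref{lemma:count} with $f=-\mu$, the function
  $-\mu(H)/|\cC(H)|$ on $R$ is a coweighting for $\cC=\cT,\cL,\cF$. This
  proves \eqref{main1}. Equation \eqref{eq:mu} itself says that $-\mu$ is a
  coweighting for $\cS$, and hence
  \begin{equation*}
    \chi(\cS)=\sum_{[H]}-\mu(H)\,|G:N_G(H)|=|G|\,\chi(\cT). \qedhere
  \end{equation*}
\end{proof}

\subsection{The exterior quotient}

Theorem~\ref{thm:main}.\eqref{main3} is immediate from the next proposition.
We use the orbit counting lemma of Cauchy and Frobenius: if $K$ acts on a
finite set $X$, then $|K|\,|X/K|=\sum_{x\in K}|X^x|$. (Both sides count the
pairs $(y,x)\in X\times K$ with $yx=y$.)

\begin{prop}\label{prop:ext}
  Every coweighting for $\cF$ is a coweighting for $\cE$.
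\end{prop}
\begin{proof}
  Identify $\cF(H,K)$ with the set of homomorphisms $H\to K$ of the form
  $h\mapsto h^g$, $g\in G$. The group $K$ acts on this set by conjugating the
  values, with orbit set $\cE(H,K)$. An element $x\in K$ fixes a homomorphism
  precisely when the image lies in $C_K(x)$. Hence
  \begin{equation*}
    |\cE(H,K)|=\frac1{|K|}\sum_{x\in K}|\cF(H,C_K(x))|.
  \end{equation*}
  Each $C_K(x)$ is a nonidentity $p$-subgroup, since it contains $x$ and
  equals $K$ when $x=1$. So for any coweighting $k_\bullet$ for $\cF$,
  \begin{equation*}
    \sum_Hk_H\,|\cE(H,K)|
    =\frac1{|K|}\sum_{x\in K}\sum_Hk_H\,|\cF(H,C_K(x))|
    =\frac1{|K|}\sum_{x\in K}1=1. \qedhere
  \end{equation*}
\end{proof}

\subsection{The orbit category}

Recall that $\varphi(L)$ counts the elements $x$ with $\langle x\rangle=L$.
Each nonidentity element of $K$ generates exactly one nonidentity subgroup of
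$K$, so
\begin{equation}\label{eq:phi}
  \sum_{1<L\le K}\varphi(L)=|K|-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{main4}]
  We have $|\cO(H,K)|=|\cT(H,K)|/|K|$. Lemma~\ref{lemma:count} for $\cT$ and
  $f=\varphi-\mu$, followed by \eqref{eq:phi} and \eqref{eq:mu}, gives
  \begin{equation*}
    \sum_{[H]}\frac{\varphi(H)-\mu(H)}{|N_G(H)|}\,|\cO(H,K)|
    =\frac1{|K|}\sum_{1<L\le K}\big(\varphi(L)-\mu(L)\big)
    =\frac{(|K|-1)+1}{|K|}=1.
  \end{equation*}
  The last line of Table~\ref{tab:cowe} is therefore a coweighting, and by
  part \eqref{main1} the sum of its values is
  \begin{equation}\label{eq:chiO}
    \chi(\cO)=\chi(\cT)+\sum_{[H]}\frac{\varphi(H)}{|N_G(H)|}.
  \end{equation}
  Finally, $\varphi(H)=0$ unless $H$ is cyclic, while a nonidentity cyclic
  $p$-subgroup $C$ has $\varphi(C)=\frac{p-1}{p}|C|$ and
  $|N_G(C)|=|C|\,|\cO(C)|$.
\end{proof}

\section{Variations on the set of objects}
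\label{sec:var}

Let $\mathcal X$ be a set of nonidentity subgroups of $G$ that is closed
under conjugation and under passage to nonidentity subgroups. For instance,
$\mathcal X$ may consist of all nonidentity abelian subgroups, or of all
nonidentity solvable subgroups. The morphism sets of Section~\ref{sec:intro}
define six categories
$\mathcal S_G^{\mathcal X},\dots,\mathcal O_G^{\mathcal X}$ with object set
$\mathcal X$.

\begin{cor}\label{cor:family}
  These six categories have Euler characteristic. They satisfy parts
  \eqref{main1}--\eqref{main3} of Theorem~\ref{thm:main} and equation
  \eqref{eq:chiO}, with sums over the conjugacy classes in $\mathcal X$.
\end{cor}
\begin{proof}
  Up to and including \eqref{eq:chiO}, Sections~\ref{sec:chi} and
  \ref{sec:cowe} use only that the objects are nonidentity subgroups and that
  the set of objects has the two closure properties.
\end{proof}

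\begin{exmp}
  Let $G=\Sigma_3$, a group with trivial center, and let $\mathcal X$ consist
  of all its nonidentity subgroups. On the representatives $C_2$, $C_3$,
  $\Sigma_3$, the values of $\mu$ are $-1,-1,3$, the values of $\varphi$ are
  $1,2,0$, the normalizers have orders $2,6,6$, and the groups
  $\mathcal F_G^{\mathcal X}(H)$ have orders $1,2,6$.
  Corollary~\ref{cor:family} gives
  $\chi(\mathcal T_G^{\mathcal X})=\frac12+\frac16-\frac36=\frac16$ and
  \begin{equation*}
    \chi(\mathcal S_G^{\mathcal X})=6\cdot\tfrac16=1, \qquad
    \chi(\widetilde{\mathcal F}_G^{\mathcal X})=1+\tfrac12-\tfrac36=1, \qquad
    \chi(\mathcal O_G^{\mathcal X})=\tfrac16+\tfrac12+\tfrac26=1,
  \end{equation*}
  in agreement with the fact that $G$ is a terminal object in each of these
  three categories.
\end{exmp}

\begin{thebibliography}{9}

\bibitem{GM}
M.~Gelvin and J.~M. M\o ller, \emph{Homotopy equivalences between
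  $p$-subgroup categories}, J. Pure Appl. Algebra \textbf{219} (2015),
3030--3052; arXiv:1301.0193.

\bibitem{hall}
P.~Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. Oxford
Ser. \textbf{7} (1936), 134--151.

\bibitem{JM}
M.~W. Jacobsen and J.~M. M\o ller, \emph{Euler characteristics of
  $p$-subgroup categories}, arXiv:1007.1890 (July 2010). A later version
appeared as \emph{Euler characteristics and M\"obius algebras of $p$-subgroup
  categories}, J. Pure Appl. Algebra \textbf{216} (2012), 2665--2696.

\bibitem{leinster}
T.~Leinster, \emph{The Euler characteristic of a category}, Doc. Math.
\textbf{13} (2008), 21--49; arXiv:math/0610260.

\bibitem{M15}
J.~M. M\o ller, \emph{Euler characteristics of centralizer subcategories},
arXiv:1502.01317 (2015).

\bibitem{M19}
J.~M. M\o ller, \emph{Euler characteristics and $p$-singular elements in
  finite groups}, arXiv:1903.03818 (2019).

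\end{thebibliography}

\end{document}
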